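# The Bloch–Esnault Riemann–Roch theorem by stationary phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in full generality, of the Riemann–Roch theorem of Bloch and Esnault for the algebraic Chern–Simons classes of Gauss–Manin connections. We twist the given connection by $t\,d\log g$, where $g$ is a Morse function. The Chern–Simons form of the twisted Gauss–Manin connection is a polynomial in $t$, so its value at $t=0$ can be read off from its expansion at $t=\infty$. There the connection is an explicit direct sum over the critical points of $g$.

## 1. Introduction

### 1.1. The theorem

Let $k$ be a field of characteristic $0$. Forms and connections are taken over $k$ unless another base is indicated, and connections need not be flat. As in [BE], a *normal crossings divisor* is a finite union of smooth divisors meeting transversally. We allow these smooth divisors to be disconnected or empty.

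Let $S$ be a smooth variety with a normal crossings divisor $T$, and let $j:S\setminus T\to S$ be the inclusion. The Chern–Simons groups are

$$H^{2p}_{\rm CS}(S(\log T))=\begin{cases}\Gamma\big(S,\ \Omega^1_S(\log T)/d\log j_*\mathcal O^\times_{S\setminus T}\big),&p=1,\\ \Gamma\big(S,\ \Omega^{2p-1}_S(\log T)/d\,\Omega^{2p-2}_S(\log T)\big),&p\ge2.\end{cases}$$

A logarithmic connection, written locally as $d+A$, has a class $\mathrm{Nw}_p$ in this group, represented by

$$\mathrm{cs}_p(A)=p\int_0^1\operatorname{tr}\big(A\,(s\,dA+s^2A^2)^{p-1}\big)\,ds .$$

Let $f:X\to S$ be a flat projective morphism of smooth varieties, of relative dimension $n$. Let $Y\supset f^{-1}(T)$ be a normal crossings divisor such that $\Omega^1_{X/S}(\log Y)=\Omega^1_X(\log Y)/f^*\Omega^1_S(\log T)$ is locally free. Let $Z$ be the union of the components of $Y$ not contained in $f^{-1}(T)$.

Let $E$ be a vector bundle of rank $r$ with a connection $\nabla:E\to\Omega^1_X(\log Y)\otimes E$. Assume that the curvature is *basic*, meaning that it lies in $f^*\Omega^2_S(\log T)\otimes\operatorname{End}E$. Then the relative de Rham cohomology sheaves carry Gauss–Manin connections. Put

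$$\chi_p(E)=\sum_i(-1)^i\,\mathrm{Nw}_p\big(\mathbb R^if_*(\Omega^\bullet_{X/S}(\log Y)\otimes E)\big).$$

**Theorem A** (Bloch–Esnault [BE, Theorem 0.1]). *For every $p\ge1$,*

$$\chi_p(E)-r\,\chi_p(\mathcal O_X)=(-1)^nf_*\Big(c_n\big(\Omega^1_{X/S}(\log Y),\mathrm{res}_Z\big)\cdot\mathrm{Nw}_p(E)\Big)$$

*in $H^{2p}_{\rm CS}(S(\log T))$. Moreover $\chi_p(\mathcal O_X)=0$ for $p\ge2$, and $2\chi_1(\mathcal O_X)=0$.*

Here $c_n(\,\cdot\,,\mathrm{res}_Z)$ is T. Saito's relative top Chern class [Sai], recalled in §5.

### 1.2. Earlier results

The only proof of the full theorem that I know is the original one. It reduces to curves using birational invariance, Lefschetz pencils, and the multiplicativity of relative Chern classes up to an error term. It then reduces to $\mathbb P^1$, and from there to trivial bundles on $\mathbb P^1$. In that case it computes the Gauss–Manin matrix and matches the two sides by identities between Milnor symbols.

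Other methods cover parts of the statement.

- Esnault [Es] treated flat bundles on a product family, for a finer theory of classes. She adds hyperplane sections to the boundary and replaces the de Rham differential by the Koszul differential of a logarithmic form. This replacement uses the product structure. Bloch and Esnault write in their introduction that they could not obtain Theorem A by Higgs cohomology methods.
- The theory of de Rham $\varepsilon$-factors treats the determinant ($p=1$) for flat connections, and allows irregular singularities. See [BBE] for curves and [Pa, Gr] for higher dimensions.
- Bismut and Lott [BL] proved an analytic analogue.

### 1.3. What is new

The contribution of this paper is a direct proof of Theorem A that treats all $p$ and all $n$ together, including the torsion for $p=1$. It uses no blow-up, no fibration into curves, no reduction to $\mathbb P^1$, and no symbol identities.

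For a finitely generated extension $F$ of $k$, put

$$\mathrm{CS}^1(F)=\Omega^1_F/d\log F^\times,\qquad \mathrm{CS}^p(F)=\Omega_F^{2p-1}/d\,\Omega_F^{2p-2}\quad(p\ge2).$$

Define homomorphisms $\varepsilon_p:F^\times\to \mathrm{CS}^p(F)$ by $\varepsilon_1(\delta)=[\frac12d\log\delta]$ and $\varepsilon_p=0$ for $p\ge2$. We prove the following statement, and deduce Theorem A from it in §7.

**Theorem B.** *Let $X$ be smooth and projective of pure dimension $n$ over $F$, with a normal crossings divisor $D$. There exist $\delta\in F^\times$ and a zero-cycle $\sum m_x[x]$ on $X\setminus D$, of class $(-1)^nc_n(\Omega^1_{X/F}(\log D),\mathrm{res}_D)$, with the following property. For every $p\geq 1$ and every connection $E$ of rank $r$ with logarithmic poles along $D$ and basic curvature,*

$$\chi_p(E)=\sum_x m_x\operatorname{Tr}_{F(x)/F}\mathrm{Nw}_p(E_x)+r\,\varepsilon_p(\delta)\quad\text{in }\mathrm{CS}^p(F).\tag{1}$$

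*Here $E_x$ is the pullback of the connection to $\operatorname{Spec}F(x)$.*

Several ideas are borrowed. Enlarging the boundary and using the residue sequence comes from [Es, BE, Sai]. Deforming a de Rham differential to localize it at critical points is Witten's idea [Wi]. Twisting by $g^t$ with $t\to\infty$ is a classical way to study determinants of periods [Va, LS]. Algebraic forms of the localization appear in [Sab, MT].

The new step is Lemma 3, which recovers every Chern–Simons class at $t=0$ from the formal connection at $t=\infty$. Together with an exact computation of that formal connection, it gives Proposition 4, the core of the proof.

From [BE] we take only the definitions of the terms in Theorem A. Besides textbook facts, we use standard properties of Milnor $K$-cohomology, stated in §5, and the Bloch–Ogus injectivity theorem, stated in §7.

## 2. Chern–Simons classes over a field

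For a matrix $A$ of 1-forms and an invertible matrix $G$, write $A^G=G^{-1}AG+G^{-1}dG$. The first lemma is classical. We include the proof because we need it over a field of Laurent series.

**Lemma 1.** *Let $\Omega^\bullet$ be a graded-commutative differential graded $\mathbb Q$-algebra such that $\Omega^0$ is a field. Then $\mathrm{cs}_p(A^G)-\mathrm{cs}_p(A)$ equals $d\log\det G$ if $p=1$, and is exact if $p\ge2$.*

*Proof.* The case $p=1$ holds because $\mathrm{cs}_1=\operatorname{tr}$. For $p\geq2$, put

$$\mathrm{cs}_p(A_0,A_1)=p\int_0^1\operatorname{tr}\big((A_1-A_0)R_s^{p-1}\big)\,ds,$$

where $R_s$ is the curvature of $(1-s)A_0+sA_1$. This form is unchanged when $G$ is applied to both arguments. Apply Stokes' formula to the closed form $\operatorname{tr}R^p$ of the affine family of connections on a triangle. It gives

$$\mathrm{cs}_p(A_0,A_2)\equiv \mathrm{cs}_p(A_0,A_1)+\mathrm{cs}_p(A_1,A_2)$$

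modulo exact forms. For the triple $(0,0^G,A^G)$ this reads $\mathrm{cs}_p(A^G)\equiv \mathrm{cs}_p(\theta)+\mathrm{cs}_p(A)$, where $\theta=G^{-1}dG$.

Diagonal and elementary matrices generate the general linear group of a field, so we may assume that $G$ is one of these. Then $\theta^2=d\theta=0$, and hence $\mathrm{cs}_p(\theta)=0$. ∎

Thus a finite-dimensional $F$-vector space $V$ with connection has classes $\mathrm{Nw}_p(V)\in\mathrm{CS}^p(F)$. They are additive in exact sequences, because $\mathrm{cs}_p$ of a block triangular matrix is the sum of its values on the diagonal blocks.

Let $L/F$ be a finite extension. Then $\Omega^\bullet_L=\Omega^\bullet_F\otimes_FL$, and the trace induces a map $\mathrm{CS}^p(L)\to\mathrm{CS}^p(F)$. For $a\in L^\times$ and a connection $(V,\nabla)$ over $L$, let $V\langle a\rangle$ denote $(V,\nabla-\frac12d\log a)$, regarded as a connection over $F$.

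**Lemma 2.** *Let $(l_j)$ be an $F$-basis of $L$, and put $\delta=\det(\operatorname{Tr}_{L/F}l_il_j)/N_{L/F}(a)$. If $V$ has rank $r$ over $L$, then*

$$\mathrm{Nw}_p(V\langle a\rangle)=\operatorname{Tr}_{L/F}\mathrm{Nw}_p(V)+r\,\varepsilon_p(\delta).$$

*Proof.* Write $V=(L^r,d+A)$. Let $A'$ be the matrix of $V\langle a\rangle$ in the $F$-basis obtained from $(l_j)$. Choose a finite extension $F'/F$ that splits $L$ and contains a square root $b_\sigma$ of $\sigma(a)$ for every $F$-embedding $\sigma:L\to F'$. The map $v\mapsto(b_\sigma^{-1}\sigma(v))_\sigma$ induces a horizontal isomorphism

$$F'\otimes_FV\langle a\rangle\ \cong\ \bigoplus_\sigma\,(F'^{\,r},d+\sigma A).$$

So $A'=(\bigoplus_\sigma\sigma A)^G$, where $G=(b_\sigma^{-1}\sigma(l_j))_{\sigma,j}\otimes1_r$. We have $(\det G)^2=\delta^r$.

By Lemma 1, the form $\mathrm{cs}_p(A')-\operatorname{Tr}_{L/F}\mathrm{cs}_p(A)$ equals $\frac r2d\log\delta$ if $p=1$. If $p\ge2$ it is exact over $F'$, and applying $[F':F]^{-1}\operatorname{Tr}_{F'/F}$ shows that it is exact over $F$. ∎

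Now let $t$ be a parameter with $dt=0$. Put $\hbar=t^{-1}$ and $K=F((\hbar))$. Since $\Omega^\bullet_F$ is finite-dimensional over $F$, we have $\Omega^\bullet_F\otimes_FK=\Omega^\bullet_F((\hbar))$. We let $d$ act on this algebra coefficientwise.

**Lemma 3 (constant term).** *Let $M$ be a finitely generated $F[t]$-module with a connection $\nabla:M\to\Omega^1_F\otimes_FM$ commuting with $t$. Suppose that $M\otimes_{F[t]}K$ has a basis in which the connection matrix is $A_0+tA_1$, where $A_0$ and $A_1$ have entries in $\Omega^1_F$. Then*

$$\mathrm{Nw}_p(M/tM)-\mathrm{Nw}_p(\ker t|_M)=[\mathrm{cs}_p(A_0)]\quad\text{in }\mathrm{CS}^p(F).$$

*In particular, the left side is $0$ if $M\otimes_{F[t]} K=0$.*

*Proof.* If $qm=0$ with $q\in F[t]$, then $q\nabla m=-dq\otimes m$, so $q^2\nabla m=0$. Hence the torsion submodule of $M$ is stable under $\nabla$. It is finite-dimensional over $F$, so by additivity the kernel and cokernel of $t$ on it have the same classes. Dividing by it, we may assume that $M$ is free.

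Let $A(t)$ be the connection matrix in an $F[t]$-basis of $M$. The left side is now $[\mathrm{cs}_p(A(0))]$. By hypothesis, $A(t)=(A_0+tA_1)^G$ for an invertible matrix $G$ over $K$. Apply Lemma 1 to $\Omega^\bullet_F((\hbar))$. It shows that

$$\mathrm{cs}_p(A(t))-\mathrm{cs}_p(A_0+tA_1)$$

is exact if $p\ge2$, and equals $d\log\det G$ if $p=1$.

This difference is a polynomial in $t$, so its coefficient of $t^0$ is $\mathrm{cs}_p(A(0))-\mathrm{cs}_p(A_0)$. Every coefficient of an exact series is exact, which settles the case $p\ge2$. For $p=1$, write $\det G=u\,\hbar^m(1+O(\hbar))$ with $u\in F^\times$. The coefficient of $t^0$ in $d\log\det G$ is then $d\log u$, which is zero in $\mathrm{CS}^1(F)$. ∎

## 3. The Gauss–Manin connection

We recall the construction of Katz and Oda [KO], in a form that also applies to complexes of formal series.

Put $\Lambda=\Omega^\bullet_F/\Omega_F^{\ge2}$. A *$\Lambda$-complex* is a differential graded $\Lambda$-module $(\widetilde C,\partial)$ that is free as a graded module. Its *relative complex* is $C=\widetilde C/\Omega^1_F\widetilde C$. The Gauss–Manin connection on $H^i(C)$ is the connecting map of

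$$0\to\Omega^1_F\otimes_FC^{\bullet-1}\to\widetilde C\to C\to0.$$

Explicitly, fix a transcendence basis $(s_j)$ of $F/k$. Lift a cocycle $c\in C$ to $\tilde c\in\widetilde C$, and write $\partial\tilde c=\sum ds_j\wedge c_j$. Then

$$\nabla[c]=\sum ds_j\otimes[c_j].$$

Maps of $\Lambda$-complexes induce horizontal maps. The connecting maps of a short exact sequence $0\to\widetilde C'\to\widetilde C\to\widetilde C''\to0$ are also horizontal. Indeed, lift a cocycle of $C''$ to $\tilde c\in\widetilde C$, and write $\partial\tilde c=\tilde c'+\sum ds_j\wedge c_j$ with $\tilde c'\in\widetilde C'$. Applying $\partial$ gives $\partial\tilde c'=\sum ds_j\wedge\partial c_j$, which is the required identity.

From here to the end of §6, $X$, $D$ and $E$ are as in Theorem B. The letter $B$ denotes a normal crossings divisor obtained from $D$ by adding zero or more smooth divisors. Put

$$\widetilde\Omega^\bullet=\Omega^\bullet_{X}(\log B)\big/\,\Omega^2_F\wedge\Omega_{X}^{\bullet-2}(\log B).$$

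Since the curvature is basic, $\nabla^2=0$ on $\widetilde\Omega^\bullet\otimes E$. Take its total alternating Čech complex for a finite affine cover, with differential $\partial=\nabla+(-1)^a\check\delta$ on $a$-forms. This is a $\Lambda$-complex, and its relative complex computes

$$H^i(X,B,E):=\mathbb H^i\big(X,\Omega^\bullet_{X/F}(\log B)\otimes E\big)$$

with the usual Gauss–Manin connection. Put

$$\chi_p(X,B,E)=\sum_i(-1)^i\,\mathrm{Nw}_p\big(H^i(X,B,E)\big).$$

Let $P$ be a further smooth divisor such that $B+P$ has normal crossings. The connection $E$ has no pole along $P$, and $E|_P$ again has basic curvature. The residue $\alpha\wedge dy/y\mapsto\alpha|_P$, where $y$ is a local equation of $P$, is $\Omega^\bullet_F$-linear and commutes with $\nabla$. So the residue sequence

$$\cdots\to H^i(X,B,E)\to H^i(X,B+P,E)\to H^{i-1}(P,B\cap P,E|_P)\to\cdots$$

is horizontal. By additivity,

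$$\chi_p(X,B,E)=\chi_p(X,B+P,E)+\chi_p(P,B\cap P,E|_P).\tag{2}$$

## 4. Stationary phase

Let $g$ be a unit on $X\setminus B$. Let $\Sigma$ be the zero scheme of $d\log g$, viewed as a section of $\Omega^1_{X/F}(\log B)$. We call $g$ a *Morse function* for $(X,B)$ if $\Sigma$ is finite, reduced and disjoint from $B$.

Suppose this holds. Let $x\in\Sigma$ and $L=F(x)$. By the formal Morse lemma, there is an $F$-algebra isomorphism $\widehat{\mathcal O}_{X,x}=L[[z_1,\dots,z_n]]$ such that

$$\log\big(g/g(x)\big)=\tfrac12\sum_i a_iz_i^2,\qquad a_i\in L^\times .$$

Put $h_x=a_1\cdots a_n$, the Hessian determinant.

**Proposition 4.** *If $g$ is a Morse function for $(X,B)$, then*

$$\chi_p(X,B,E)=(-1)^n\sum_{x\in\Sigma}\mathrm{Nw}_p\big(E_x\langle h_x\rangle\big).$$

*Proof.* Choose a finite affine cover $U_0,U_1,\dots$ of $X$ with $\Sigma\subset U_0$ and $\Sigma\cap U_i=\emptyset$ for $i\ne0$. Let $(\widetilde C,\partial)$ be the corresponding Čech complex from §3.

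Let $\omega=d\log g\in\Gamma(X,\Omega^1_X(\log B))$ be the absolute form, acting by left multiplication. It is closed, so the differential $\partial+t\omega$ makes $\widetilde C[t]$ and $\widetilde C((\hbar))$ into $\Lambda$-complexes. Put

$$M^i=H^i(C[t],\ \partial+t\omega).$$

This $F[t]$-module has a Gauss–Manin connection commuting with $t$.

*Step 1: finiteness.* Filter by the degree of forms. The $E_1$-terms for $C[t]$ and for $C((\hbar))$ are $H^{a,b}[t]$ and $H^{a,b}((\hbar))$ respectively, where

$$H^{a,b}=H^b(X,\Omega^a_{X/F}(\log B)\otimes E).$$

Each $H^{a,b}$ is finite-dimensional because $X$ is projective. So $M^i$ is finitely generated, and $C[t]\otimes_{F[t]}K\to C((\hbar))$ is an isomorphism on $E_1$-terms. Since $K$ is flat over $F[t]$, we obtain

$$M^i\otimes_{F[t]}K\cong H^i\big(C((\hbar)),\ \partial+t\omega\big).\tag{3}$$

This isomorphism is horizontal, by functoriality and the Leibniz rule over $K$.

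*Step 2: $E$ is formally constant at each $x\in\Sigma$.* The relative connection on $E\otimes L[[z]]$ is integrable, so it has a horizontal basis. In this basis $\nabla=d+A$, where $A$ has entries in $\Omega^1_F\otimes_FL[[z]]$.

Modulo $\Omega^2_F$, the curvature is $\sum_i dz_i\wedge\partial A/\partial z_i$. This vanishes because the curvature is basic, so $A$ does not depend on $z$. Hence

$$E\otimes\widehat{\mathcal O}_{X,x}=E_x[[z]],$$

with the connection pulled back from the connection $\nabla_x$ of $E_x$.

*Step 3: localization.* Let $\widetilde C_x$ be the completed stalk of $\widetilde\Omega^\bullet\otimes E$ at $x$. It is a $\Lambda$-complex with differential $\partial=\nabla$. Put $dz=dz_1\wedge\dots\wedge dz_n$, and consider

$$C\ \xrightarrow{\ \rho\ }\ \bigoplus_{x\in\Sigma}C_x\ \xleftarrow{\ \iota\ }\ \bigoplus_{x\in\Sigma}E_x\,dz .$$

The map $\rho$ takes the Taylor expansions of the component of a cochain indexed by $U_0$ alone. It is induced by a map of $\Lambda$-complexes. The map $\iota$ is the inclusion given by Step 2. Its source lies in the top degree $n$, where $\partial$ and $\omega$ act as zero. Both maps commute with $\partial$ and with $\omega$.

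Both maps are quasi-isomorphisms for the differential $\omega$ alone. Indeed, $(C,\omega)$ is the direct sum of the Koszul complexes of $\omega$ on the affine intersections $U_I$. Those with $I\neq\{0\}$ are acyclic, because $\omega$ has no zero there. At a point of $\Sigma$, the coefficients of $\omega$ form a regular system of parameters. So the Koszul complex on $U_0$ and its completion along $\Sigma$ both have cohomology $\bigoplus_xE_x\,dz$, concentrated in degree $n$.

Now pass to power series in $\hbar$, with differential $\omega+\hbar\partial$. The cones of $\rho$ and $\iota$ have the form $N[[\hbar]]$ and are acyclic modulo $\hbar$. They are therefore acyclic, since a primitive of a cocycle can be constructed one power of $\hbar$ at a time. Invert $\hbar$ and use $\partial+t\omega=t(\omega+\hbar\partial)$. Together with (3), this gives

$$M^i\otimes K=0\quad(i\ne n),\qquad M^n\otimes K\cong\bigoplus_xH^n\big(C_x((\hbar))\big)=\bigoplus_x(E_x\otimes_FK)\,dz .$$

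The isomorphism with $\bigoplus_xH^n(C_x((\hbar)))$ is horizontal, because $\rho$ comes from a map of $\Lambda$-complexes.

*Step 4: the connection at $t=\infty$.* In $\widetilde C_x$ we have

$$\omega=d\log g(x)+\sum_ia_iz_i\,dz_i+\tfrac12\sum_iz_i^2\,da_i .$$

For $e\in E_x$, lift the relative form $e\,dz$ to the absolute form given by the same expression. Then

$$(\nabla+t\omega)(e\,dz)=\Big(\nabla_xe+t\,d\log g(x)\,e+\tfrac t2\sum_iz_i^2\,da_i\,e\Big)\wedge dz .\tag{4}$$

Let $\eta_i$ be the contraction of $dz$ with $\partial/\partial z_i$. In the relative complex,

$$(\nabla+t\omega)(e\,z_i\eta_i)=(1+ta_iz_i^2)\,e\,dz .$$

Thus $tz_i^2\,e\,dz$ is cohomologous to $-a_i^{-1}e\,dz$, for every $e\in E_x$. Substituting in (4), we find that the Gauss–Manin connection on $E_x\otimes_FK$ is exactly

$$\nabla_x-\tfrac12\,d\log h_x+t\,d\log g(x).$$

So in an $F$-basis of $\bigoplus_xE_x$, the connection matrix of $M^n\otimes K$ has the form $A_0+tA_1$ required in Lemma 3. Here $A_0$ is the matrix of $\bigoplus_xE_x\langle h_x\rangle$.

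*Step 5: return to $t=0$.* The sequence $0\to\widetilde C[t]\xrightarrow{t}\widetilde C[t]\to\widetilde C\to0$ gives horizontal exact sequences

$$0\to M^i/tM^i\to H^i(X,B,E)\to\ker t|_{M^{i+1}}\to0 .$$

Therefore

$$\chi_p(X,B,E)=\sum_i(-1)^i\Big(\mathrm{Nw}_p(M^i/tM^i)-\mathrm{Nw}_p(\ker t|_{M^i})\Big).$$

By Lemma 3, the terms with $i\ne n$ vanish, and the term with $i=n$ is $(-1)^n[\mathrm{cs}_p(A_0)]$. ∎

Morse functions exist once two divisors are added to $D$.

**Lemma 5.** *Let $n\geq1$. There are smooth divisors $P_0,P_\infty$ such that $B=D+P_0+P_\infty$ has normal crossings, and a Morse function $g$ for $(X,B)$ with divisor $D+P_0-P_\infty$.*

*Proof.* Choose a line bundle $\mathcal L$ such that $\mathcal L$ and $\mathcal L(D)$ are very ample. By Bertini's theorem, some section $v$ of $\mathcal L(D)$ has a smooth divisor $P_\infty$ such that $D+P_\infty$ has normal crossings. Put $X^\circ=X\setminus(D+P_\infty)$. For $u\in W:=\Gamma(X,\mathcal L)\subset\Gamma(X,\mathcal L(D))$, put $g_u=u/v$.

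A very ample system generates 1-jets, so the bundle map

$$W\otimes_F\mathcal O_{X^\circ}\to\Omega^1_{X^\circ/F},\qquad u\otimes1\mapsto dg_u,$$

is surjective. The total space $I\subset X^\circ\times W$ of its kernel is therefore smooth of dimension $\dim W$. The fibre of $I\to W$ over $u$ is the critical scheme of $g_u$ on $X^\circ$. By generic smoothness, it is finite and reduced for general $u$.

By Bertini's theorem again, a general $u$ has a smooth divisor $P_0$, as a section of $\mathcal L$, such that $B$ has normal crossings. Since $F$ is infinite, some $u\in W$ has both properties. Take $g=g_u$. The section $d\log g$ has residue $\pm1$ along each component of $B$, so it has no zero on $B$. ∎

## 5. Saito's class

We now check that the relative Chern class satisfies the analogues of Proposition 4 and of (2).

Let $\mathcal K_m$ be the Milnor $K$-sheaf. Let $Q$ be a smooth $F$-scheme with a finite family $Q_\bullet$ of closed subschemes whose intersections $Q_I$ are all smooth. Put

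$$CH^m(Q,Q_\bullet)=\mathbb H^m\Big(Q,\ \mathcal K_{m,Q}\to\bigoplus_i\mathcal K_{m,Q_i}\to\bigoplus_{i<j}\mathcal K_{m,Q_i\cap Q_j}\to\cdots\Big).$$

These groups are contravariant for morphisms $\varphi:Q'\to Q$ with $\varphi(Q'_i)\subset Q_i$. We use three standard consequences of the Gersten resolution of $\mathcal K_m$ on smooth schemes [Ke, Ro].

**(K1) Cycle classes.** If $W\subset Q$ is closed of pure codimension $m$, then $H^m_W(Q,\mathcal K_m)$ is the free abelian group on the components of $W$. If $W$ misses every $Q_i$, this defines a class $[W]\in CH^m(Q,Q_\bullet)$. If moreover $W$ is smooth and $\varphi^{-1}(W)$ is reduced of pure codimension $m$, then $\varphi^*[W]=[\varphi^{-1}(W)]$. Indeed, at each generic point of $\varphi^{-1}(W)$, both local classes are given by the symbol of local equations of $W$.

**(K2) Homotopy invariance.** If $Q'\to Q$ and all the maps $Q'_I\to Q_I$ are affine bundles, then $\varphi^*$ is bijective. This is [Ro, Proposition 8.6], applied to each intersection.

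**(K3) Gysin maps.** Let $i:P\to Q$ be a smooth divisor transversal to all the $Q_I$, with open complement $j$. The tame symbol gives exact sequences

$$0\to\mathcal K_{m,Q_I}\to j_*\mathcal K_{m,Q_I\setminus P}\to i_*\mathcal K_{m-1,Q_I\cap P}\to0,$$

compatible with pullbacks transversal to $P$. Their connecting map is the Gysin map $i_*:CH^{m-1}(P,Q_\bullet\cap P)\to CH^m(Q,Q_\bullet)$. It commutes with such pullbacks and, with the usual sign convention, sends $[W]$ to $[W]$.

Let $\pi:V\to X$ be the total space of $\Omega^1_{X/F}(\log B)$. For each smooth divisor $D_i$ making up $D$, let $\Delta_i\subset V|_{D_i}$ be the locus where the residue along $D_i$ is $1$. By (K2), the map $\pi^*:CH^n(X,D_\bullet)\to CH^n(V,\Delta_\bullet)$ is bijective. The zero section $0_V$ misses every $\Delta_i$. Saito's class

$$c(X,B):=c_n\big(\Omega^1_{X/F}(\log B),\mathrm{res}_D\big)\in CH^n(X,D_\bullet)$$

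is defined by $\pi^*c(X,B)=[0_V]$. Note that we impose residue conditions only along $D$, and none along the added components of $B$.

**Lemma 6.**

(a) *If $g$ is a Morse function for $(X,B)$ with a simple zero along each $D_i$, then $c(X,B)=[\Sigma]$.*

(b) *Let $i:P\to X$ be a further smooth divisor such that $B+P$ has normal crossings. Then*

$$c(X,B+P)=c(X,B)+i_*\,c(P,B\cap P),$$

*where $D\cap P$ plays the role of $D$ on $P$.*

Part (b) is due to Saito [Sai]. We include a proof.

*Proof.* (a) The section $s=d\log g:X\to V$ maps $D_i$ into $\Delta_i$. By (K1),

$$c(X,B)=s^*\pi^*c(X,B)=s^*[0_V]=[\Sigma].$$

(b) Let $V'$ and $V''$ be the total spaces of $\Omega^1_{X/F}(\log(B+P))$ and $\Omega^1_{P/F}(\log(B\cap P))$. The natural maps $\varphi:V\to V'$ and $\psi:V|_P\to V''$ preserve the residues along $D$. If $y$ is a local equation of $P$, then in suitable local frames

$$\varphi(v_1,\dots,v_n)=(yv_1,v_2,\dots,v_n),\qquad\psi(v_1,\dots,v_n)=(v_2,\dots,v_n).$$

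So $\varphi^{-1}(0_{V'})$ is the reduced union of $0_V$ and $\psi^{-1}(0_{V''})$. By (K1) and (K3),

$$\pi^*c(X,B+P)=\varphi^*[0_{V'}]=[0_V]+i_*\psi^*[0_{V''}]=\pi^*\big(c(X,B)+i_*c(P,B\cap P)\big).$$

Since $\pi^*$ is injective, (b) follows. ∎

## 6. Proof of Theorem B

Call the triple $(X,B,D)$ *good* if the conclusion of Theorem B holds with $\chi_p(X,B,E)$ on the left of (1), and with a cycle on $X\setminus D$ of class $(-1)^nc(X,B)$. The connections $E$ still have poles only along $D$. Theorem B says that $(X,D,D)$ is good. We show by induction on $n$ that every triple is good.

If $n=0$, then $c(X,B)=[X]$, and the claim is Lemma 2 with $a=1$.

Let $n\ge1$, and let $P$ be a further smooth divisor such that $B+P$ has normal crossings. By (2) and Lemma 6(b),

$$\begin{aligned}\chi_p(X,B,E)&=\chi_p(X,B+P,E)+\chi_p(P,B\cap P,E|_P),\\ (-1)^nc(X,B)&=(-1)^nc(X,B+P)+i_*\big((-1)^{n-1}c(P,B\cap P)\big).\end{aligned}$$

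The triple $(P,B\cap P,D\cap P)$ is good by induction. Adding or subtracting its cycle, and multiplying or dividing by its $\delta$, we see that $(X,B,D)$ is good if and only if $(X,B+P,D)$ is good. So for fixed $(X,D)$, goodness does not depend on $B$, and it suffices to check it for one $B$.

Take $B$ and $g$ from Lemma 5. By Lemma 6(a), the cycle $(-1)^n[\Sigma]$ has class $(-1)^nc(X,B)$. By Proposition 4 and Lemma 2,

$$\chi_p(X,B,E)=(-1)^n\sum_{x\in\Sigma}\Big(\operatorname{Tr}_{F(x)/F}\mathrm{Nw}_p(E_x)+r\,\varepsilon_p(\delta_x)\Big),$$

where $\delta_x=\operatorname{disc}(F(x)/F)/N_{F(x)/F}(h_x)$ depends neither on $E$ nor on $p$. This is (1), with $m_x=(-1)^n$ and $\delta=\prod_x\delta_x^{(-1)^n}$. ∎

## 7. Proof of Theorem A

Return to the notation of §1.1. We may assume that $S$ is irreducible. Put $F=k(S)$. It remains to pass from the generic point to $S$. The next lemma is also in [BE], and we prove it for completeness.

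**Lemma 7.** *The restriction map $H^{2p}_{\rm CS}(S(\log T))\to\mathrm{CS}^p(F)$ is injective.*

*Proof.* It suffices to prove injectivity on stalks. Let $R$ be a local ring of $S$.

Let $p=1$. Suppose $u\in F^\times$ and $d\log u$ has no pole outside $T$. Taking residues shows that $u$ has order $0$ along every other prime divisor of $\operatorname{Spec}R$. So $u$ is a unit outside $T$, as required.

Let $p\ge2$. A form that is exact over $F$ is closed. It therefore suffices to show that

$$H^q(\Omega^\bullet_R(\log T))\to H^q(\Omega^\bullet_{\operatorname{Frac}R})$$

is injective for all $q$. We prove this for every local ring $R$ of a smooth $k$-variety and every normal crossings divisor $T=\{y_1\cdots y_m=0\}$, by induction on $m$. For $m=0$, this injectivity is the theorem of Bloch and Ogus [BO, Theorem 4.2, for de Rham cohomology].

For $m>0$, put $T'=\{y_1\cdots y_{m-1}=0\}$, $\bar R=R/y_m$ and $\kappa=\operatorname{Frac}\bar R$. There is an exact residue sequence

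$$H^q(\Omega^\bullet_R(\log T'))\to H^q(\Omega^\bullet_R(\log T))\to H^{q-1}(\Omega^\bullet_{\bar R}(\log T')).$$

Completion along $y_m$ embeds $\operatorname{Frac}R$ in $\kappa((y_m))$ over $k$. Taking the coefficient of $dy_m/y_m$ extends the residue to a map of complexes $\Omega^\bullet_{\operatorname{Frac}R}\to\Omega^{\bullet-1}_\kappa$.

Suppose a class $\alpha$ vanishes over $\operatorname{Frac}R$. Then its residue vanishes over $\kappa$, and so is zero by induction. Hence $\alpha$ comes from $H^q(\Omega^\bullet_R(\log T'))$, and it is zero by induction again. ∎

All the terms in Theorem A are compatible with shrinking $S$. By Lemma 7, we may therefore replace $S$ by $\operatorname{Spec}F$. The generic fibre of $f$ is smooth and projective, and $Y$ restricts on it to the normal crossings divisor $D=Z_F$.

The pairing $c\mapsto f_*(c\cdot\mathrm{Nw}_p(E))$ is additive in $c$. By its definition in [BE, §2], it is computed by applying $d\log$ to $c$, multiplying by the Chern–Simons form, and taking iterated residues followed by field traces. The class of a closed point $x\notin D$ is supported at $x$, where it is the symbol $\{z_1,\dots,z_n\}$ of a system of local parameters. For a form $w$ regular at $x$, the residue of $d\log z_1\wedge\dots\wedge d\log z_n\wedge w$ is $w|_x$. Thus

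$$f_*\big([x]\cdot\mathrm{Nw}_p(E)\big)=\operatorname{Tr}_{F(x)/F}\mathrm{Nw}_p(E_x).$$

Theorem B now reads

$$\chi_p(E)=(-1)^nf_*\Big(c_n\big(\Omega^1_{X/F}(\log D),\mathrm{res}_D\big)\cdot\mathrm{Nw}_p(E)\Big)+r\,\varepsilon_p(\delta),$$

with $\delta$ independent of $E$. Taking $E=\mathcal O_X$ gives $\chi_p(\mathcal O_X)=\varepsilon_p(\delta)$. This class is zero for $p\ge2$ and is killed by $2$ for $p=1$. Substituting it back into the last display gives the Riemann–Roch formula. This proves Theorem A. ∎
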